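\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Rsep}{R_{\mathrm{sep}}}

\begin{document}

\title{\bf A short proof of the minimax bounds for\\
variable selection with Hamming loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the nonasymptotic bounds of Butucea, Ndaoud,
Stepanova and Tsybakov on the minimax Hamming risk of selecting at most $s$
relevant variables out of $d$. The lower bound over all selectors is
obtained by summing one two-point inequality over the edges of a Hamming
ball. It comes out stronger than the original: the additive remainder
disappears, and the minimax risk is at least $\max\{1/2,\,1-s^{-1/2}\}$
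times the Bayes risk of coordinate-wise testing. The argument applies to any
pair of distributions, and the constant it produces is the best possible in
that generality. The conditions for almost full and exact recovery in the
Gaussian model follow, for bounded as well as growing sparsity.
\end{abstract}

\section{Introduction}

Variable selection in high dimensions has long been assessed through the
probability of recovering the whole support. The expected number of
misclassified variables is a finer criterion, and it leads to precise phase
diagrams; see \cite{GJWY,JJ}. Its nonasymptotic minimax theory was developed
by Butucea, Ndaoud, Stepanova and Tsybakov \cite{BNST}.

The basic model of that theory is
\begin{equation}\label{model}
X_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\end{equation}
with known $\sigma>0$ and independent standard normal $\xi_j$. Write
$S(\theta)=\{j:\theta_j\ne0\}$. For $a>0$ and an integer $1\le s<d$, the
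classes of interest are
\begin{align*}
\Theta_d(s,a)&=\{\theta\in\mathbb R^d:\ |S(\theta)|\le s,\
 |\theta_j|\ge a\text{ for all }j\in S(\theta)\},\\
\Theta_d^+(s,a)&=\{\theta\in\mathbb R^d:\ |S(\theta)|\le s,\
 \theta_j\ge a\text{ for all }j\in S(\theta)\}.
\end{align*}
The target is the vector $\eta$ of indicators $\eta_j=I(\theta_j\neq0)$. A
\emph{selector} is a statistic $\tilde\eta$ with values in $\{0,1\}^d$, and
it is \emph{separable} if each $\tilde\eta_j$ is a function of $X_j$ alone.
Its Hamming loss is $|\tilde\eta-\eta|=\sum_j|\tilde\eta_j-\eta_j|$. We set
\[
R(\Theta)=\inf_{\tilde\eta}\sup_{\theta\in\Theta}\frac1s\,
\E_\theta|\tilde\eta-\eta|,
\]
and we write $\Rsep(\Theta)$ when the infimum is restricted to separable
selectors.

The main result of \cite{BNST} consists of Theorems 2.1 and 2.2 there,
together with their general form, Theorem 3.2. It identifies
$\Rsep(\Theta_d^+(s,a))$, for $s\le d/2$, with an explicit quantity $\Psi_+$,
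and it shows that nonseparable selectors cannot do much better: for all
$s<d$,
\begin{equation}\label{old}
R(\Theta_d^+(s,a))\ge\frac{s'}{s}\Psi_+
-\frac{4s'}{s}\exp\Big(-\frac{(s-s')^2}{2s}\Big),\qquad 0<s'\le s.
\end{equation}

The difficult part is \eqref{old}. Its proof, in the supplement to
\cite{BNST}, starts from a product Bernoulli prior with mean sparsity $s'$.
This prior charges vectors outside the class, so it is compared with its
version conditioned on the class, by means of conditional medians. A binomial
tail inequality then controls the error, and a smoothing argument gives the
monotonicity needed to return from $s'$ to $s$. Earlier, Arias-Castro,
Cand\`es and Davenport \cite[Section 2.2]{ACD} had compared the same two
priors by truncating the selector, also at the price of an additive error.
Bounds of the form \eqref{old} were later obtained for regression
\cite{NT} and for estimation \cite{N}. For vectors with exactly $s$ nonzero
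entries, the minimax selector is found in \cite{BMNT}, and block priors
yield lower bounds in \cite{BMNT,ACR}.

Our observation is that the comparison with a product prior can be omitted.
Give each support $S$ with $|S|\le s$ the weight $(s/(d-s))^{|S|}$. For
$j\in S$, pair the error of missing $j$ under $S$ with the error of selecting
$j$ under $S\setminus\{j\}$. Both supports are in the class, and their
weights are in exactly the ratio that defines $\Psi_+$. Hence the pair costs
at least $\Psi_+$ times the weight of $S$, and the Bayes risk is at least
$\Psi_+$ times the prior mean of $|S|$. This mean is at least $s-\sqrt s$,
which is more than \eqref{old} requires. No auxiliary sparsity level, tail
inequality or monotonicity property of $\Psi_+$ enters the proof.

The ingredients are not new. Pairing neighbouring vertices of the cube is the
idea of Assouad's lemma \cite{A}. The prior is the conditioned Bernoulli
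prior of \cite{ACD,BNST}, taken with $s'=s$, and supports of adjacent sizes
were used by Castro \cite{C} in lower bounds for adaptive sensing. The
contribution here is to carry out the pairing inside the class, with the
resulting multiplicative bound and its optimal constant. The upper bounds and
the bound for separable selectors were already elementary in \cite{BNST}; we
include essentially the same arguments to keep the paper self-contained.

Section~\ref{sec:gauss} states the Gaussian results.
Section~\ref{sec:general} gives the general theorem from which they follow
and shows that its constant is optimal. Section~\ref{sec:asymp} draws the
asymptotic consequences. The adaptive selectors of \cite[Section 5]{BNST}
are a separate matter and are not discussed. The main proofs are in the
Appendix, and the first two of them contain the whole proof of the main
result.

\section{Nonasymptotic minimax bounds}\label{sec:gauss}

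We start with the class $\Theta_d^+(s,a)$. Let $\Phi$ be the standard normal
distribution function, and put
\begin{equation}\label{threshold}
t=\frac a2+\frac{\sigma^2}{a}\log\Big(\frac ds-1\Big),\qquad
\Psi_+=\Big(\frac ds-1\Big)\Phi\Big(-\frac t\sigma\Big)
+\Phi\Big(\frac{t-a}\sigma\Big).
\end{equation}

\begin{theorem}\label{thm:upper}
Let $a>0$ and $s\le d/2$. The selector $\hat\eta_j^+=I(X_j\ge t)$ satisfies
\[
\sup_{\theta\in\Theta_d^+(s,a)}\frac1s\,\E_\theta|\hat\eta^+-\eta|\le\Psi_+.
\]
\end{theorem}

To state the lower bound, let $K$ be binomial with parameters $d$ and $s/d$,
and define
\begin{equation}\label{kappa}
\kappa=\kappa(d,s)=\E(K\mid K\le s).
\end{equation}

\begin{theorem}\label{thm:lower}
Let $a>0$ and $s<d$. Then $\Rsep(\Theta_d^+(s,a))\ge\Psi_+$ and
\begin{equation}\label{new}
R(\Theta_d^+(s,a))\ge\frac\kappa s\,\Psi_+
\ge\max\Big\{\frac12,\ 1-\frac1{\sqrt s}\Big\}\Psi_+.
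\end{equation}
In particular, \eqref{old} holds for every $s'\in(0,s]$.
\end{theorem}
Both theorems are proved in the Appendix.

These statements contain Theorems 2.1 and 2.2 of \cite{BNST}. The gain is
largest for strong signals. If $\Psi_+\le4e^{-s/2}$, the right side of
\eqref{old} is negative for every $s'$. By contrast, \eqref{new} and
Theorem~\ref{thm:upper} determine the minimax risk with relative error at
most $s^{-1/2}$, however small that risk is.

We turn to the class $\Theta_d(s,a)$. Let $b$ be the smallest $x\ge0$ such
that $e^{-a^2/(2\sigma^2)}\cosh(ax/\sigma^2)\ge d/s-1$. With $\xi$ standard
normal and $x_+=\max(x,0)$, set
\begin{align*}
\bar\Psi&=\Big(\frac ds-1\Big)\Pb(|\sigma\xi|\ge b)+\Pb(|a+\sigma\xi|<b),\\
\Psi_\circ&=\Big(\frac ds-1\Big)\Phi\Big(-\frac t\sigma\Big)
+\Phi\Big(-\frac{(a-t)_+}\sigma\Big)\le\Psi_+.
\end{align*}
The next result contains Theorems 2.3--2.5 of \cite{BNST}.

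\begin{theorem}\label{thm:two}
Let $a>0$ and $s<d$.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:lower} holds with $\Theta_d(s,a)$ and $\bar\Psi$
in place of $\Theta_d^+(s,a)$ and $\Psi_+$.
\item[(ii)] The selector $\bar\eta_j=I(|X_j|\ge b)$ satisfies
$\frac1s\E_\theta|\bar\eta-\eta|\le\frac d{d-s}\bar\Psi$ on $\Theta_d(s,a)$.
\item[(iii)] If $s\le d/2$, the selector $\hat\eta_j=I(|X_j|\ge t)$ satisfies
$\frac1s\E_\theta|\hat\eta-\eta|\le2\Psi_\circ$ on $\Theta_d(s,a)$.
\end{itemize}
\end{theorem}
See the Appendix for the proof.

\begin{remark}
The bounds of \cite[Theorem 2.6]{BNST} on the probability of wrong recovery
follow at once. The upper bounds come from
$\Pb_\theta(\tilde\eta\ne\eta)\le\E_\theta|\tilde\eta-\eta|$. A separable
selector makes independent errors, so
\[
\Pb_\theta(\tilde\eta\ne\eta)
=1-\prod_j\big(1-\Pb_\theta(\tilde\eta_j\ne\eta_j)\big)
\ge1-\exp(-\E_\theta|\tilde\eta-\eta|).
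\]
The supremum over $\Theta_d^+(s,a)$ is therefore at least
$1-e^{-s\Psi_+}\ge s\Psi_+/(1+s\Psi_+)$. The same holds over $\Theta_d(s,a)$
with $\bar\Psi$.
\end{remark}

\section{Generalizations and extensions}\label{sec:general}

\subsection{Non-Gaussian models}

Let $P_0$ and $P_1$ be distributions on a measurable space, with densities
$f_0$ and $f_1$ relative to a $\sigma$-finite measure $\mu$. The parameter is
now a set $S$ in the Hamming ball
\[
\mathcal B=\{S\subseteq\{1,\dots,d\}:\ |S|\le s\},
\]
and $\eta_j=I(j\in S)$. Under $\Pb_S$, the observations $X_1,\dots,X_d$ are
independent and $X_j$ has distribution $P_{\eta_j}$. The risks
$R(\mathcal B)$ and $\Rsep(\mathcal B)$ are defined as before. Put
\[
\rho=\frac s{d-s},\qquad
\alpha=P_0(f_1\ge f_0/\rho),\qquad \beta=P_1(f_1<f_0/\rho),
\]
and
\begin{equation}\label{psi}
\Psi=\beta+\alpha/\rho=\int\min\{f_1,\,f_0/\rho\}\,d\mu\le1.
\end{equation}

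\begin{theorem}\label{thm:general}
Let $s<d$.
\begin{itemize}
\item[(i)] We have $\Rsep(\mathcal B)\ge\Psi$ and
\[
R(\mathcal B)\ge\frac\kappa s\,\Psi
\ge\max\Big\{\frac12,\ 1-\frac1{\sqrt s}\Big\}\Psi.
\]
In particular, for every $s'\in(0,s]$,
\begin{equation}\label{oldgeneral}
R(\mathcal B)\ge\frac{s'}s\Psi-\frac{4s'}s\exp\Big(-\frac{(s-s')^2}{2s}\Big).
\end{equation}
\item[(ii)] The selector $\eta_j^*=I(f_1(X_j)\ge f_0(X_j)/\rho)$ satisfies
$\frac1s\E_S|\eta^*-\eta|\le\frac d{d-s}\Psi$ for all $S\in\mathcal B$.
If $\alpha\le\beta$, the factor $\frac d{d-s}$ can be dropped.
\end{itemize}
\end{theorem}
This is the first result proved in the Appendix. It contains
\cite[Theorem 3.2]{BNST}, and hence covers the crowdsourcing model of that
paper, where $P_0$ and $P_1$ are products of Bernoulli distributions.
Theorem 3.3 of \cite{BNST} is contained in the following corollary.

\begin{corollary}
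Let $\{\mathsf f_u\}$ be a family of positive densities on a common subset of
$\mathbb R$, such that $\mathsf f_{u'}/\mathsf f_u$ is nondecreasing whenever
$u<u'$. Fix $a_0<a_1$, and let $X_j$ be independent with densities
$\mathsf f_{\theta_j}$. Theorem~\ref{thm:general}, with
$f_i=\mathsf f_{a_i}$, holds over the class of all $\theta$ such that, for
some $S\in\mathcal B$, $\theta_j\ge a_1$ on $S$ and $\theta_j\le a_0$ off $S$.
\end{corollary}
\begin{proof}
For the lower bounds, restrict to $\theta_j\in\{a_0,a_1\}$. In a family with
monotone likelihood ratio, the mean of a nondecreasing function of the
observation is nondecreasing in the parameter \cite[Lemma 3.4.2]{LR}. Since
$\eta_j^*$ is nondecreasing in $X_j$, its error probability is at most
$\alpha$ off $S$ and at most $\beta$ on $S$. Now apply \eqref{linear} below.
\end{proof}

\subsection{Dependent observations}

Suppose that the $\xi_j$ in \eqref{model} are jointly Gaussian with unit
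variances, and let the supremum in the risk run over their correlations as
well. The upper bounds of Section~\ref{sec:gauss} involve only marginal
distributions, and the lower bounds are inherited from the independent case.
Thus Theorems~\ref{thm:upper}--\ref{thm:two} remain true, which gives
\cite[Theorem 3.1]{BNST}.

\subsection{Optimality of the constant}

The constant $\kappa$ cannot be increased in Theorem~\ref{thm:general}. This
fact is not needed for any other result of the paper.

\begin{theorem}\label{thm:sharp}
For any $1\le s<d$, the infimum of $R(\mathcal B)/\Psi$ over all pairs
$(P_0,P_1)$ with $\Psi>0$ equals $\kappa/s$.
\end{theorem}
The proof is deferred to the Appendix.

For $s=1$ we have $\kappa=d/(2d-1)$. When $s(1-s/d)\to\infty$, the central
limit theorem gives $s-\kappa\sim\sqrt{2s(1-s/d)/\pi}$. So neither the factor
$1/2$ nor the order $s^{-1/2}$ can be improved for general distributions. We
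do not claim that $\kappa$ is optimal within the Gaussian model.

\section{Asymptotic analysis and phase transitions}\label{sec:asymp}

Return to model \eqref{model}, and set
\[
\Delta=\frac{a-t}\sigma=\frac a{2\sigma}-\frac\sigma a\log\Big(\frac ds-1\Big).
\]
For $s\le d/2$, the theorems of Section~\ref{sec:gauss} give
\begin{equation}\label{sandwich}
\tfrac12\Psi_+\le R(\Theta_d^+(s,a))\le R(\Theta_d(s,a))\le2\Psi_+.
\end{equation}
Now let $s$ and $a$ depend on $d\to\infty$, and let $R$ denote either of these
two risks. As in \cite{BNST}, \emph{almost full recovery} is possible if
$R\to0$, and \emph{exact recovery} is possible if $sR\to0$.

\begin{theorem}\label{thm:asymp}
Assume that $1\le s\le d/2$ for all $d$.
\begin{itemize}
\item[(i)] Almost full recovery is possible if and only if $\Psi_+\to0$, that
is, if and only if $a/\sigma-\sqrt{2\log(d/s-1)}\to+\infty$.
\item[(ii)] Exact recovery is possible if and only if $s\Psi_+\to0$, that is,
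if and only if $s\Phi(-\Delta)\to0$.
\item[(iii)] Let $s\to\infty$. Exact recovery is possible if
$\Delta\ge\sqrt{2\log s}$, which is equivalent to
$a\ge\sigma(\sqrt{2\log(d-s)}+\sqrt{2\log s})$. If
$\limsup\Delta/\sqrt{2\log s}<1$, then $sR\to\infty$.
\end{itemize}
\end{theorem}
The proof closes the Appendix. The critical values are those found in
\cite[Section 4]{BNST}. Because \eqref{sandwich} has no remainder term, parts
(i) and (ii) require no growth condition on $s$.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Fix a selector $\tilde\eta$ and let $j\in S$. The densities of $\Pb_S$
and $\Pb_{S\setminus\{j\}}$ are $f_1(x_j)g$ and $f_0(x_j)g$, where $g$ is one
and the same probability density of the other coordinates. By \eqref{psi},
\begin{equation}\label{edge}
\Pb_S(\tilde\eta_j=0)+\frac1\rho\,\Pb_{S\setminus\{j\}}(\tilde\eta_j=1)
\ge\int\min\Big\{f_1(x_j),\frac{f_0(x_j)}\rho\Big\}\,g\,d\mu^{\otimes d}=\Psi.
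\end{equation}

Let $\pi$ be the probability on $\mathcal B$ with $\pi(S)$ proportional to
$\rho^{|S|}$. Under $\pi$, the size $|S|$ is distributed as $K$ given
$K\le s$, so its mean is $\kappa$. We have
\begin{align*}
\sum_{S\in\mathcal B}\pi(S)\,\E_S|\tilde\eta-\eta|
&=\sum_{S\in\mathcal B}\sum_{j\in S}\pi(S)\Pb_S(\tilde\eta_j=0)
 +\sum_{S\in\mathcal B}\sum_{j\notin S}\pi(S)\Pb_S(\tilde\eta_j=1)\\
&\ge\sum_{S\in\mathcal B}\sum_{j\in S}\pi(S)
 \Big[\Pb_S(\tilde\eta_j=0)
 +\frac1\rho\,\Pb_{S\setminus\{j\}}(\tilde\eta_j=1)\Big]\\
&\ge\Psi\sum_{S\in\mathcal B}\pi(S)|S|=\kappa\Psi.
\end{align*}
To get the second line, we dropped the sets of size $s$ from the second
double sum and renamed $S\cup\{j\}$ as $S$. The third line is \eqref{edge}.
Thus $R(\mathcal B)\ge\kappa\Psi/s$.

Next we bound $\kappa$. Let $w_k=\pi(|S|=k)$, which is proportional to
$\binom dk\rho^k$, and put $w_{-1}=0$. For $0\le k\le s$ we have
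$kw_k=\rho(d-k+1)w_{k-1}\ge sw_{k-1}$, that is,
\begin{equation}\label{weights}
(s-k)w_k\le s(w_k-w_{k-1}).
\end{equation}
In particular $w_0\le\dots\le w_s$, so $\kappa\ge s/2$. Jensen's inequality
and \eqref{weights} also give
\[
(s-\kappa)^2\le\sum_{k=0}^s(s-k)^2w_k
\le s\sum_{k=0}^s(s-k)(w_k-w_{k-1})=s\sum_{k=0}^{s-1}w_k\le s,
\]
so $\kappa\ge s-\sqrt s$.

This implies \eqref{oldgeneral}. If $s'\le s-\sqrt s$, then $s'\le\kappa$ and
$R(\mathcal B)\ge s'\Psi/s$. Otherwise
$4\exp(-(s-s')^2/(2s))>4e^{-1/2}>1\ge\Psi$, and the right side of
\eqref{oldgeneral} is negative.

Finally, let $\tilde\eta$ be separable. Then \eqref{edge} reads
$P_1(\tilde\eta_j=0)+P_0(\tilde\eta_j=1)/\rho\ge\Psi$. The average of
$\E_S|\tilde\eta-\eta|$ over the sets of size $s$ is therefore
\[
\sum_{j=1}^d\Big[\frac sd\,P_1(\tilde\eta_j=0)
+\frac{d-s}d\,P_0(\tilde\eta_j=1)\Big]\ge s\Psi.
\]

(ii) Consider any selector whose error probability is at most $\alpha$ at
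each $j\notin S$ and at most $\beta$ at each $j\in S$. If $|S|=k\le s$, its
normalized risk is at most
\begin{equation}\label{linear}
\frac{(d-k)\alpha+k\beta}s\le
\begin{cases}
\dfrac d{d-s}\,(\beta+\alpha/\rho)&\text{in all cases},\\[2mm]
\beta+\alpha/\rho&\text{if }\alpha\le\beta.
\end{cases}
\end{equation}
Apply this to $\eta^*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Take $P_0=\mathcal N(0,\sigma^2)$ and $P_1=\mathcal N(a,\sigma^2)$. The
inequality $f_1(x)\ge f_0(x)/\rho$ is equivalent to $x\ge t$. Hence
$\alpha=\Phi(-t/\sigma)$, $\beta=\Phi((t-a)/\sigma)$ and $\Psi=\Psi_+$. Since
$\Pb_S=\Pb_\theta$ with $\theta=a\eta\in\Theta_d^+(s,a)$,
Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:general}(i).

The error probability of $\hat\eta_j^+$ equals $\alpha$ if $\theta_j=0$ and
is at most $\beta$ if $\theta_j\ge a$. When $s\le d/2$ we have $t\ge a/2$, so
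$\alpha\le\beta$, and \eqref{linear} gives Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $P_0=\mathcal N(0,\sigma^2)$ and
$P_1=\frac12\mathcal N(a,\sigma^2)+\frac12\mathcal N(-a,\sigma^2)$. Then
$f_1(x)/f_0(x)=e^{-a^2/(2\sigma^2)}\cosh(ax/\sigma^2)$, so that
$\eta^*=\bar\eta$ and $\Psi=\bar\Psi$. Each $\Pb_S$ is a mixture of
distributions $\Pb_\theta$ with $\theta\in\Theta_d(s,a)$ and $S(\theta)=S$.
Thus (i) follows from Theorem~\ref{thm:general}(i).

The function $u\mapsto\Pb(|u+\sigma\xi|<b)$ is even. It is nonincreasing on
$[0,\infty)$, because its derivative there is $f_0(b+u)-f_0(b-u)\le0$. Hence
$\Pb_\theta(\bar\eta_j=0)\le\beta$ whenever $|\theta_j|\ge a$, and
\eqref{linear} gives (ii).

If $|\theta_j|\ge a$ and $|X_j|<t$, then $|\sigma\xi_j|>a-t$. So
\eqref{linear} applies to $\hat\eta$ with $\alpha$ and $\beta$ replaced by
$2\Phi(-t/\sigma)$ and $2\Phi(-(a-t)_+/\sigma)$. The first of these numbers
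does not exceed the second, since $t\ge a/2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In view of Theorem~\ref{thm:general}, it suffices to construct examples. Let
$U$ be the uniform distribution on $(2,3)$ and, for small $\varepsilon>0$,
take
\[
P_0=(1-\rho\varepsilon)\delta_0+\rho\varepsilon U,\qquad
P_1=(1-\varepsilon)\delta_1+\varepsilon U.
\]
Then $\Psi=\varepsilon$. Call coordinate $j$ \emph{erased} if $X_j\in(2,3)$.
Put $q_{-1}=0$, and define $q_0,\dots,q_s$ by
\[
\rho(d-k)\,w_k\,q_k=\sum_{i=0}^k(\kappa-i)w_i.
\]
The right side is nonnegative: this is clear for $k\le\kappa$, and otherwise
it equals $\sum_{k<i\le s}(i-\kappa)w_i$. By $\kappa\le s$ and
\eqref{weights}, it is at most $sw_k\le\rho(d-k)w_k$. Hence $q_k\in[0,1]$.
Subtracting consecutive equations and using $\rho(d-k+1)w_{k-1}=kw_k$, we get
\begin{equation}\label{equalizer}
\rho(d-k)q_k+k(1-q_{k-1})=\kappa,\qquad 0\le k\le s.
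\end{equation}

Let $N=\min\{s,\#\{j:X_j=1\}\}$. Set $\tilde\eta_j=I(X_j<2+q_N)$ if $j$ is
erased and $\tilde\eta_j=X_j$ otherwise. Only erased coordinates can be
misclassified. Let $|S|=k$ and $\varepsilon\to0$, with $d$ fixed. Two or more
erasures occur with probability $O(\varepsilon^2)$. A single erasure outside
$S$ has probability $(d-k)\rho\varepsilon+O(\varepsilon^2)$; then $N=k$, and
an error has conditional probability $q_k$. A single erasure in $S$ has
probability $k\varepsilon+O(\varepsilon^2)$; then $N=k-1$, and an error has
conditional probability $1-q_{k-1}$. By \eqref{equalizer},
$\E_S|\tilde\eta-\eta|=\kappa\varepsilon+O(\varepsilon^2)$ for every
$S\in\mathcal B$. Therefore $R(\mathcal B)/\Psi\le\kappa/s+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $\varphi=\Phi'$. By \eqref{threshold},
$(d/s-1)\varphi(t/\sigma)=\varphi(\Delta)$ and $t/\sigma\ge\Delta$. The ratio
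$\Phi(-x)/\varphi(x)=\int_0^\infty e^{-xv-v^2/2}\,dv$ decreases in $x$, so
$(d/s-1)\Phi(-t/\sigma)\le\Phi(-\Delta)$. Consequently,
\[
\Phi(-\Delta)\le\Psi_+\le2\Phi(-\Delta).
\]
Together with \eqref{sandwich}, this proves (ii) and shows that almost full
recovery is equivalent both to $\Psi_+\to0$ and to $\Delta\to+\infty$.

Write $u=a/\sigma$ and $r=\sqrt{2\log(d/s-1)}$, so that
$\Delta=(u-r)(u+r)/(2u)$. Then $\Delta$ has the sign of $u-r$, and it lies
between $(u-r)/2$ and $u-r$ when $u\ge r$. This gives (i).

For (iii), note that $\Delta$ increases with $u$ and equals $\sqrt{2\log s}$
at $u=\sqrt{2\log(d-s)}+\sqrt{2\log s}$. Since $\Phi(-x)\sim\varphi(x)/x$ as
$x\to\infty$, the quantity $s\Phi(-c\sqrt{2\log s})$ tends to $0$ for $c=1$
and to $\infty$ for each $c\in(0,1)$.
\end{proof}

\end{document}
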